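\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.9in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Znum}{\mathcal Z_{\mathrm{num}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Hodge--Riemann relations on Chow groups]{Hodge--Riemann relations on Chow groups of powers of abelian varieties}
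\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the standard conjecture of Hodge type for powers of abelian varieties from numerical classes to Chow groups. For an abelian variety over a finite field, viewed over the function field of a product of curves and abelian varieties, we prove the Hodge--Riemann relations on every piece of Beauville's decomposition, with mixed polarizations. In particular, Beilinson's Hodge index conjecture holds in all codimensions for powers of CM abelian varieties over global function fields. We also give optimal bounds for the Hodge norm of an effective cycle on any abelian variety. The recent proof of the Hodge conjecture for CM abelian varieties is used as an input.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the positivity of intersection forms on abelian varieties and their powers. Grothendieck's standard conjecture of Hodge type \cite{gro69} predicts the sign of these forms on primitive classes modulo numerical equivalence. It says nothing about numerically trivial cycles, which appear as soon as the ground field is a function field. Our main result, Theorem~\ref{thm:intro-main}, gives Hodge--Riemann relations on the whole Chow group for a class of abelian varieties and ground fields which is stable under taking powers.

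The first statement of this kind was conjectured by Beilinson \cite[\S5]{bei87}; see also \cite{GS94,kun95}. Let $X$ be a smooth projective variety of dimension $g$ over a global field, and $L$ an ample divisor. Write $\CH^n(X)^0$ for the homologically trivial part of the rational Chow group, and $h$ for the height pairing.

\begin{conj}[Beilinson]\label{conj:beilinson}
Let $r=g+1-2n\geqslant0$. The map $L^r:\CH^n(X)^0\to\CH^{n+r}(X)^0$ is bijective, and $(-1)^nh(z,L^rz)>0$ for every nonzero $z\in\CH^n(X)^0$ with $L^{r+1}z=0$.
\end{conj}

For Grothendieck's conjecture in positive characteristic, Milne \cite{mil02} treated Lefschetz classes and Ancona \cite{anc21} treated abelian fourfolds. Agugliaro \cite{agu25} obtained all powers of a simple abelian variety under conditions on its multiplicity, its Frobenius rank and its endomorphisms, and in particular all powers of abelian threefolds. In 2026, after work of Broe \cite{bro26} and Li \cite{li26} on the Tate conjecture in dimension four, OpenAI \cite{oai26} proved the Hodge conjecture for CM abelian varieties. By theorems of Milne \cite{mil99,mil02}, this gives the Tate conjecture for abelian varieties over finite fields, and Grothendieck's conjecture for all abelian varieties; see the report \cite{mil26}. We start from these two theorems and do not reprove them.

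For cycles modulo rational equivalence, the closest earlier works are the following. Kahn \cite{kah03} showed that the Tate conjecture forces rational and numerical equivalence to agree on varieties of abelian type over a finite field. Broe \cite{bro25} studied the ranks of Chow groups over global function fields. Height pairings over bases of higher dimension are considered in \cite{kah20}.

\subsection{Main results}
Let $k=\bF_q$, and let $S=S_1\times\dots\times S_e$, where each $S_j$ is an abelian variety or a smooth projective geometrically connected curve over $k$. Choose an ample class $\xi_j$ on each $S_j$, and put
\[ d=\dim S,\qquad \xi=\xi_1+\dots+\xi_e,\qquad K=k(S). \]
We allow $d=0$, and the case $d=1$ covers every global function field.

Let $A$ be an abelian variety of dimension $g$ over $k$. A class of codimension $n$ on $A_K$ or on $A\times S$ has \emph{weight} $s$ if pullback by $[m]_A$ multiplies it by $m^{2n-s}$ for all $m$. Such classes form subspaces $\CH^n_{(s)}$, and $\CH^n(A_K)$ is their direct sum \cite{bea86}. A class on $A\times S$ is \emph{vertical} if it is supported on $A\times D$ for a closed subset $D\subsetneq S$. For $0\leqslant s\leqslant d$, we call $x\in\CH^n_{(s)}(A\times S)$ \emph{admissible} if $x\cdot v\cdot\xi^{d-s}=0$ for every vertical $v\in\CH^{g+s-n}_{(s)}(A\times S)$.

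\begin{theorem}\label{thm:intro-main}
With this notation, the following statements hold.
\begin{enumerate}
\item The space $\CH^n_{(s)}(A_K)$ is finite dimensional, and vanishes unless $0\leqslant s\leqslant d$. Moreover $\CH^n_{(0)}(A_K)=\CH^n(A)=\Znum^n(A)$.
\item For $0\leqslant s\leqslant d$, every $z\in\CH^n_{(s)}(A_K)$ has a unique admissible extension $\tilde z$.
\item Let $0\leqslant s\leqslant d$ and $r=g+s-2n\geqslant0$, and let $L_0,\dots,L_r$ be ample classes on $A$. Then
\[ L_1\cdots L_r:\CH^n_{(s)}(A_K)\to\CH^{n+r}_{(s)}(A_K) \]
is bijective, and the form
\[ (z,w)\mapsto(-1)^n\,\tilde z\cdot\tilde w\cdot L_1\cdots L_r\cdot\xi^{d-s} \]
is positive definite on the kernel of $L_0L_1\cdots L_r$ in $\CH^n_{(s)}(A_K)$.
\end{enumerate}
\end{theorem}

There is no condition on $A$, so the theorem applies to all of its powers. When the $L_i$ are equal, the bijectivity in (3) is due to K\"unnemann \cite{kun93}, and the case $s=0$ of the positivity is Grothendieck's conjecture for $A$. The case $s=d=1$ leads to the following result. An abelian variety has \emph{CM} if its geometric endomorphism algebra contains a commutative semisimple $\bQ$-algebra of degree twice its dimension.

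\begin{cor}\label{cor:intro-beilinson}
Conjecture~\ref{conj:beilinson} holds in all codimensions for every power of a CM abelian variety over a global function field. It remains true when $L^r$ and $L^{r+1}$ are replaced by products $L_1\cdots L_r$ and $L_0\cdots L_r$ of ample classes.
\end{cor}

For $s\geqslant2$, the theorem gives definite forms on deeper parts of the Chow group, such as the Albanese kernel; see Remark~\ref{rem:example}. We also obtain two refinements of Grothendieck's conjecture over larger fields.

\begin{cor}\label{cor:intro-mixed}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field.
\begin{enumerate}
\item If $r=g-2n\geqslant0$ and $L_0,\dots,L_r$ are ample, then $L_1\cdots L_r:\Znum^n(A)\to\Znum^{g-n}(A)$ is bijective, and $(-1)^nz^2L_1\cdots L_r>0$ for every nonzero $z\in\Znum^n(A)$ killed by $L_0\cdots L_r$.
\item If the characteristic is positive and $A$ has CM, the same holds modulo algebraic equivalence, hence modulo homological equivalence for every Weil cohomology.
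\end{enumerate}
\end{cor}

In characteristic zero, (1) follows from Timorin's theorem \cite{tim98}.

The last result makes the positivity quantitative on effective cycles. Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field, $L$ an ample class, and $Z$ a cycle of dimension $n$ with $0<n<g$. Write its numerical class as
\[ Z=\sum_{a=0}^{\min(n,g-n)}\frac{L^{g-n-a}}{(g-n-a)!}\,z_a, \]
with $z_a$ primitive of codimension $a$. Define its degree and its Hodge norm by
\begin{equation}\label{eq:norm}
\deg Z=\frac{L^n\cdot Z}{n!},\qquad
\|Z\|^2=\frac{L^g}{g!}\sum_a\frac{(-1)^aL^{g-2a}\cdot z_a^2}{(g-n-a)!\,(n-a)!}.
\end{equation}
Grothendieck's conjecture says that each term of this sum is nonnegative.

\begin{theorem}\label{thm:intro-effective}
If $Z$ is effective and nonzero, then
\[ \binom gn^{-1}(\deg Z)^2\leqslant\|Z\|^2\leqslant(\deg Z)^2. \]
Equality holds on the left if and only if $Z$ is numerically proportional to $L^{g-n}$. It holds on the right if and only if all components of $Z$ are translates of a single abelian subvariety.
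\end{theorem}

The left inequality is a direct consequence of Grothendieck's conjecture. Over $\mathbb C$, the right one follows from the strong positivity of effective classes, as in \cite{DELV11}. Our proof of it works in every characteristic.

The statement that one would most like to have is Conjecture~\ref{conj:beilinson} for all abelian varieties over all global fields. We do not prove it. Our method needs the total space of the family to have a motive of abelian type, and it gives nothing over number fields or for abelian varieties without CM. For the same reason, we do not obtain Theorem~\ref{thm:intro-main} for an arbitrary base $S$.

\subsection{Tools and idea of the proof of Theorem~\ref{thm:intro-main}}
By Kahn's theorem, the Chow groups of $A\times S$ are rational structures on spaces of Tate classes. The Chow groups of $A_K$ are their quotients by the vertical classes. The difficulty is that the divisors $D\subset S$ are arbitrary varieties, and that intersection numbers do not descend to this quotient.

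We therefore describe vertical classes in terms of Frobenius: they are exactly the Tate classes involving only eigenvalues on $H^*(S)$ which are divisible by $q$. The argument uses Honda's theorem, in the manner of the work of Milne and Ramachandran \cite{MR09} on the generalized Tate conjecture. The remaining eigenvalues define a canonical complement. It plays the role of the transcendental part of the motive of a surface \cite{KMP07}, and it is automatically primitive along every factor of $S$.

On this complement, we compare the intersection form with a primitive form on the product of $A$ with the Albanese variety of $S$. This proves positivity for one rational polarization. The action of $\End(A)\otimes\bR$ extends it to the real ample cone, and a theorem of Cattani \cite{cat08} then gives the mixed statement.

\subsection{Organization}
Section~\ref{sec:conventions} fixes notation, and Section~\ref{sec:review} states the results that we use. Section~\ref{sec:vertical} describes vertical classes. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:intro-main} and its corollaries from a positivity statement, which is proved in Section~\ref{sec:positivity}. Section~\ref{sec:effective} contains the proof of Theorem~\ref{thm:intro-effective}.

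\section{Conventions}\label{sec:conventions}

\subsection{Cycles}
Chow groups have rational coefficients. We write $\Znum^n(X)$ for the quotient of $\CH^n(X)$ by numerical equivalence. A zero-cycle is identified with its degree when it appears in an inequality. Pullbacks along projections are omitted.

\subsection{Cohomology and Frobenius}\label{conv:frob}
Let $k=\bF_q$ and $\Gamma=\Gal(\bar k/k)$, and fix a prime $\ell\nmid q$. For $X$ smooth and projective over $k$, put $H^i(X)=H^i(X_{\bar k},\Ql)$. By an eigenvalue we mean an eigenvalue of the geometric Frobenius. Those on $H^i(X)$ are algebraic integers whose complex conjugates all have absolute value $q^{i/2}$, and they form a set stable under $\Gal(\overline{\bQ}/\bQ)$ \cite{del74}.

The projector of $H^*(X)$ attached to a $\Gal(\overline{\bQ}/\bQ)$-stable set of eigenvalues is a polynomial in Frobenius with rational coefficients. It is therefore induced by an algebraic correspondence. This applies in particular to the K\"unneth projectors.

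\subsection{Heights}\label{conv:height}
Over the function field of a curve $C/k$, we use the $\ell$-adic height pairing of \cite{bei87}. It is the cup product of Abel--Jacobi classes in the groups $H^1(C_{\bar k},j_*R^{2n-1}\pi_*\Ql(n))$, where $\pi$ is a smooth model over a dense open subset $j:U\to C$. We normalize it so that, for a smooth model over all of $C$, it is the intersection number of extensions which are homologically trivial on the fibres. Pullback by an isogeny, or by a finite extension of the ground field, multiplies it by a positive rational number.

\section{Algebraic cycles and Lefschetz operators}\label{sec:review}

\subsection{The Tate conjecture and the standard conjecture of Hodge type}
The following theorem combines \cite[Theorem 1.1]{oai26} with \cite{mil99} and \cite[Theorem 3.3]{mil02}; see also \cite[Theorems 3.1 and 3.6]{mil26}.

\begin{theorem}[OpenAI, Milne]\label{thm:input}
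Let $B$ be an abelian variety of dimension $b$ over a field of characteristic different from $\ell$.
\begin{enumerate}
\item Numerical equivalence and $\ell$-adic homological equivalence agree on $B$. If the field is $k=\bF_q$, the classes of cycles span $H^{2n}(B)(n)^\Gamma$.
\item If $\Theta$ is ample, $2n\leqslant b$, and $y\in\Znum^n(B)$ is nonzero and killed by $\Theta^{b-2n+1}$, then $(-1)^ny^2\,\Theta^{b-2n}>0$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:tate}
Let $X$ be a product over $k$ of abelian varieties, smooth projective curves and spectra of finite extensions of $k$. The curves need not be geometrically connected. Then Frobenius acts semisimply on $H^*(X)$, we have $\CH^n(X)=\Znum^n(X)$, and
\[ \CH^n(X)\otimes\Ql\longrightarrow H^{2n}(X)(n)^\Gamma \]
is bijective.
\end{prop}

\begin{proof}
These assertions descend from a finite extension of $k$, so we may assume that all factors are geometrically connected. The motive of a curve is the sum of $\mathfrak h^1$ of its Jacobian and of two Tate motives. Hence the Chow motive of $X$ is a sum of twists of direct summands of motives of abelian varieties. It follows that Frobenius acts semisimply, and that Theorem~\ref{thm:input}(1) holds for $X$.

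Kahn's theorem \cite[Th\'eor\`eme 1.10]{kah03} states that rational and numerical equivalence agree on a variety over $k$ which has such a motive and satisfies the Tate conjecture. Finally, numerically independent cycles have $\Ql$-linearly independent classes.
\end{proof}

For such an $X$, we identify a class in $\CH^n(X)$ with its cohomology class.

\subsection{Mixed Lefschetz operators}
We need the following case of the mixed hard Lefschetz theorem and of the mixed Hodge--Riemann relations of \cite{cat08}. It is the case of a polarized Hodge--Lefschetz module of Hodge--Tate type.

\begin{theorem}[Cattani]\label{thm:cattani}
Let $V=\bigoplus_nV^n$ be a finite dimensional graded real vector space. Suppose that it carries a nondegenerate symmetric form $(\ ,\ )$ which pairs $V^n$ with $V^{w-n}$, for a fixed integer $w$. Let $\mathcal C$ be an open convex cone in a space of commuting self-adjoint operators of degree $1$. Assume that for all $L\in\mathcal C$ and all $n$ with $r=w-2n\geqslant0$,
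\begin{enumerate}
\item[(a)] $L^r:V^n\to V^{n+r}$ is bijective;
\item[(b)] $(-1)^n(x,L^rx)>0$ for all nonzero $x\in V^n$ with $L^{r+1}x=0$.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} remain true with $L_1\cdots L_r$ and $L_0\cdots L_r$ in place of $L^r$ and $L^{r+1}$, for all $L_0,\dots,L_r\in\mathcal C$.
\end{theorem}

\section{Frobenius eigenvalues and vertical cycles}\label{sec:vertical}

From now until the end of Section~\ref{sec:positivity}, the symbols $A$, $S$, $\xi$ and $K$ are as in Theorem~\ref{thm:intro-main}, unless stated otherwise. Since $[m]^*$ acts on $H^i(A)$ by $m^i$, Proposition~\ref{prop:tate} gives
\[ \CH^n(A\times S)=\bigoplus_{s=0}^{2d}\CH^n_{(s)}(A\times S),\qquad
\CH^n_{(s)}(A\times S)\otimes\Ql=\bigl(H^{2n-s}(A)\otimes H^s(S)\bigr)(n)^\Gamma. \]

\begin{definition}
Write $H^s(S)=N^s\oplus T^s$, where $N^s$ corresponds to the eigenvalues $\beta$ such that $\beta/q$ is an algebraic integer, and $T^s$ corresponds to the other eigenvalues. Let $V^n_s$ and $E^n_s$ be the subspaces of $\CH^n_{(s)}(A\times S)$ formed by the classes lying in $H^{2n-s}(A)\otimes N^s$ and in $H^{2n-s}(A)\otimes T^s$, respectively.
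\end{definition}

By \S\ref{conv:frob}, the two projectors are algebraic. Therefore
\begin{equation}\label{eq:split}
\CH^n_{(s)}(A\times S)=V^n_s\oplus E^n_s,\qquad
E^n_s\otimes\Ql=\bigl(H^{2n-s}(A)\otimes T^s\bigr)(n)^\Gamma,
\end{equation}
and $V^n_s\otimes\Ql$ has the analogous description.

\begin{lemma}\label{lem:honda}
Let $\beta$ be an eigenvalue on $N^s$. Then $s\geqslant2$, and $\beta/q$ is an eigenvalue on $H^{s-2}(Y)$ for some $Y$ of pure dimension $s-2$ as in Proposition~\ref{prop:tate}.
\end{lemma}

\begin{proof}
All conjugates of the nonzero algebraic integer $\gamma=\beta/q$ have absolute value $q^{(s-2)/2}$. Taking the norm shows that $s\geqslant2$. If $s=2$, then $\gamma$ is a root of unity, say of order $m$, and we take $Y=\Spec\bF_{q^m}$.

If $s>2$, choose $\delta$ with $\delta^{s-2}=\gamma$. It is an algebraic integer whose conjugates all have absolute value $q^{1/2}$. By Honda's theorem \cite{tat71}, it is an eigenvalue on $H^1(B)$ for an abelian variety $B$ over $k$. Over some finite extension of $k$ there is a smooth projective curve $C$ with a map to $B$ which is injective on $H^1$. Regard $C$ as a $k$-scheme. Then $\delta$ is an eigenvalue on $H^1(C)$, and $Y=C^{s-2}$ has the required property.
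\end{proof}

\begin{prop}\label{prop:vertical}
The space of vertical classes in $\CH^n(A\times S)$ is $\bigoplus_sV^n_s$.
\end{prop}

\begin{proof}
If $d=0$ both spaces vanish, so assume $d>0$. Let $v$ be supported on $A\times D$, where $D\subset S$ is a divisor. By \cite{dJ96}, there is a surjection onto $D$ from a smooth projective $k$-scheme $D'$ of pure dimension $d-1$. Let $f:D'\to S$ be the resulting map. Since the coefficients are rational, $v=(1\times f)_*v'$ for some $v'\in\CH^{n-1}(A\times D')$. The Gysin map
\[ f_*:H^{s-2}(D')(-1)\to H^s(S) \]
is $\Gamma$-equivariant, and the eigenvalues on its source are $q$ times algebraic integers. Its image is thus contained in $N^s$. Hence the components of $v$ in the spaces $E^n_s$ vanish.

Conversely, fix $s$, and let $Y$ be one of the varieties given by Lemma~\ref{lem:honda}. Poincar\'e duality on $Y$ gives
\[ \Hom_\Gamma\bigl(H^{s-2}(Y)(-1),H^s(S)\bigr)=\bigl(H^{s-2}(Y)\otimes H^s(S)\bigr)(s-1)^\Gamma. \]
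By Proposition~\ref{prop:tate}, this space is spanned by the maps $u_*$ induced by cycles $u$ of codimension $s-1$ on $Y\times S$. Frobenius is semisimple, and the varieties $Y$ account for all eigenvalues on $N^s$. So we can find finitely many pairs $(Y_i,u_i)$ such that
\[ \textstyle\sum_iu_{i*}:\bigoplus_iH^{s-2}(Y_i)(-1)\to N^s \]
is surjective.

By semisimplicity again, this map remains surjective after tensoring with $H^{2n-s}(A)(n)$ and taking invariants. Proposition~\ref{prop:tate} for $A\times Y_i$ now shows that $V^n_s\otimes\Ql$ is spanned by classes $(1\times u_i)_*y$, with $y\in\CH^{n-1}(A\times Y_i)$.

The cycle $u_i$ has dimension $(s-2+d)-(s-1)=d-1$. Its support therefore projects to a closed subset $D_i\subsetneq S$, and $(1\times u_i)_*y$ is supported on $A\times D_i$. Thus $V^n_s\otimes\Ql$ lies in the $\Ql$-span of the vertical classes. Both subspaces are defined over $\bQ$, so $V^n_s$ consists of vertical classes.
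\end{proof}

\begin{cor}\label{cor:generic}
Restriction to the generic fibre is an isomorphism $E^n_s\xrightarrow{\sim}\CH^n_{(s)}(A_K)$. The dimension of this space is the number of pairs $(\alpha,\beta)$ of eigenvalues on $H^{2n-s}(A)$ and $H^s(S)$, counted with multiplicity, such that $\alpha\beta=q^n$ and $\beta/q$ is not integral. It is zero unless $0\leqslant s\leqslant d$.
\end{cor}

\begin{proof}
By the localization sequence, restriction to $A_K$ is surjective and its kernel is the space of vertical classes. It also preserves weights. So the first two assertions follow from Proposition~\ref{prop:vertical} and \eqref{eq:split}. For $s>d$, hard Lefschetz gives $H^s(S)\cong H^{2d-s}(S)(d-s)$, and hence $T^s=0$.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $0\leqslant s\leqslant d$. The form $(x,y)=x\cdot y\cdot\xi^{d-s}$ is a perfect pairing between $E^n_s$ and $E^{g+s-n}_s$. A class in $\CH^n_{(s)}(A\times S)$ is admissible if and only if it lies in $E^n_s$.
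\end{lemma}

\begin{proof}
By hard Lefschetz, $\xi^{d-s}$ defines a perfect pairing on $H^s(S)$. It matches an eigenvalue $\beta$ with $q^s/\beta=\bar\beta$. As $\beta/q$ is integral if and only if $\bar\beta/q$ is, the spaces $N^s$ and $T^s$ are orthogonal, and the pairing is perfect on each of them.

Now tensor with Poincar\'e duality on $A$ and take invariants, which preserves perfectness by semisimplicity. We obtain perfect pairings on $V^n_s\times V^{g+s-n}_s$ and on $E^n_s\times E^{g+s-n}_s$, and the cross terms vanish. So the orthogonal of $V_s^{g+s-n}$ is $E^n_s$, and Proposition~\ref{prop:vertical} finishes the proof.
\end{proof}

\begin{remark}\label{rem:example}
Let $E$ be an ordinary elliptic curve over $k$ with eigenvalues $\pi,\bar\pi$, and take $A=S=E^2$. The eigenvalues on $T^2$ are $\pi^2$ and $\bar\pi^2$. By Corollary~\ref{cor:generic}, the Albanese kernel $\CH^2_{(2)}(A_K)$ has dimension $2$. Theorem~\ref{thm:intro-main} equips it with a positive definite form, although all of its elements are numerically trivial on $A_K$.
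\end{remark}

\section{Main results}\label{sec:main}

Multiplication by a divisor class on $A$ sends $E^n_s$ to $E^{n+1}_s$. We prove the next statement in Section~\ref{sec:positivity}.

\begin{theorem}\label{thm:positive}
Let $0\leqslant s\leqslant d$. The graded space $\bigoplus_nE^n_s\otimes\bR$, with the form of Lemma~\ref{lem:admissible} and $w=g+s$, satisfies conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:cattani} for every $L$ in the real ample cone of $A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
Part (1) follows from Corollary~\ref{cor:generic}, together with $E^n_0=\CH^n(A)$ and Proposition~\ref{prop:tate}. Part (2) follows from Corollary~\ref{cor:generic} and Lemma~\ref{lem:admissible}. The isomorphisms $E^n_s\cong\CH^n_{(s)}(A_K)$ commute with divisor classes on $A$. Hence (3) follows from Theorems~\ref{thm:positive} and~\ref{thm:cattani}.
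\end{proof}

We shall use a theorem of Grothendieck \cite{oor73}: in characteristic $p$, a CM abelian variety is isogenous, over a finite extension of the ground field, to one which is defined over a finite field. Recall also that an isogeny induces an isomorphism on rational Chow groups.

\begin{proof}[Proof of Corollary~\ref{cor:intro-beilinson}]
A power of a CM abelian variety has CM, so it is enough to treat one CM abelian variety $X$ over a global function field.

Suppose first that $X=A_K$, where $A$ is defined over $k$ and $S$ is a curve. By Theorem~\ref{thm:intro-main}(1), only the weights $0$ and $1$ occur, and the part of weight $0$ injects into cohomology. The part of weight $1$ is homologically trivial, since $[m]^*$ acts on $H^{2n}(X_{\bar K},\Ql)$ by $m^{2n}$. Therefore $\CH^n(X)^0=\CH^n_{(1)}(X)$.

An ample class on $X$ is the sum of an ample class coming from $A$ and of a class of weight $1$. The second term kills $\CH^n(X)^0$, because weights are additive and the weight $2$ does not occur. So we may assume that the $L_i$ come from $A$. Admissible extensions of weight $1$ lie in $H^*(A)\otimes H^1(S)$, so they are homologically trivial on the fibres. Their intersection number is then the height pairing, and the result is Theorem~\ref{thm:intro-main}(3) with $s=d=1$.

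In general, $X$ becomes isogenous to a constant abelian variety over a finite extension $K'$ of its ground field. By \S\ref{conv:height}, the result holds for $X_{K'}$. The map $\CH^*(X)^0\to\CH^*(X_{K'})^0$ has a retraction given by the normalized pushforward, and both maps commute with the $L_i$. Bijectivity therefore descends to $X$, and so does positivity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro-mixed}]
(1) Spread out $A$, the $L_i$, and cycles forming a basis of $\Znum^*(A)$ over a finitely generated ring. Specialize at a closed point where the $L_i$ remain ample, and let $A_0$ be the fibre. By smooth proper base change and Theorem~\ref{thm:input}(1), we obtain an injective ring homomorphism
\[ \Znum^*(A)\hookrightarrow\Znum^*(A_0)=\CH^*(A_0) \]
which preserves degrees. Positivity and the injectivity of $L_1\cdots L_r$ follow from Theorem~\ref{thm:intro-main}(3) with $d=0$. The spaces $\Znum^n(A)$ and $\Znum^{g-n}(A)$ are dual, so this injection is a bijection.

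(2) It suffices to show that a numerically trivial cycle $z$ on $A$ is algebraically trivial. After an isogeny, $A$ comes from an abelian variety $A_0$ over $\overline{\bF}_p$. Then $z$ spreads out to a cycle on $A_0\times U$, with $U$ smooth and connected over $\overline{\bF}_p$. It is algebraically equivalent to its fibre over a point of $U(\overline{\bF}_p)$. This fibre is numerically trivial and defined over a finite field, so it is zero by Proposition~\ref{prop:tate}.
\end{proof}

\section{Positivity of intersections}\label{sec:positivity}

We now prove Theorem~\ref{thm:positive}, first for a rational ample class and then for a real one. Fix $0\leqslant s\leqslant d$ and $n$ with $r=g+s-2n\geqslant0$, so that $2n-s=g-r$.

\begin{lemma}\label{lem:rational}
Let $L$ be a rational ample class on $A$. Then $L^r:E^n_s\to E^{n+r}_s$ is bijective. Moreover $(-1)^nx^2L^r\xi^{d-s}>0$ for every nonzero $x\in E^n_s$ with $L^{r+1}x=0$.
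\end{lemma}

\begin{proof}
The map $L^r:H^{g-r}(A)\to H^{g+r}(A)(r)$ is a $\Gamma$-equivariant isomorphism, so the first assertion follows from \eqref{eq:split}.

Put $d_j=\dim S_j$. For $a\leqslant d_j$, let $P^a(S_j)\subset H^a(S_j)$ be the kernel of $\xi_j^{d_j-a+1}$. The Lefschetz decompositions of the factors give a $\Gamma$-stable decomposition
\[ H^s(S)=\bigoplus_{a_1+\dots+a_e=s}\ \bigotimes_jP^{a_j}(S_j)\ \oplus\ \sum_j\xi_j\cdot H^{s-2}(S)(-1). \]
The last summand is contained in $N^s$, so $T^s$ is contained in the sum of the others. Taking K\"unneth components, we can write $x=\sum_ax_a$, where $a=(a_1,\dots,a_e)$ and $x_a$ is a rational algebraic class in $H^{g-r}(A)\otimes\bigotimes_jP^{a_j}(S_j)$. Each $x_a$ is killed by $L^{r+1}$ and by every $\xi_j^{d_j-a_j+1}$.

Suppose that $x_ax_{a'}L^r\prod_j\xi_j^{b_j}\neq0$. For every $j$ we must have
\[ a_j+a'_j+2b_j=2d_j\quad\text{and}\quad b_j\leqslant d_j-\max(a_j,a'_j), \]
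and this forces $a=a'$ and $b_j=d_j-a_j$. Consequently
\begin{equation}\label{eq:orthogonal}
x^2L^r\xi^{d-s}=\sum_a\frac{(d-s)!}{\prod_j(d_j-a_j)!}\;x_a^2\,L^r\prod_j\xi_j^{d_j-a_j}.
\end{equation}
Fix an index $a$ with $x_a\neq0$. It remains to find the sign of the corresponding term.

If $S_j$ is an abelian variety, put $J_j=S_j$ and $\theta_j=\xi_j$, and let $\iota_j$ be the identity. If $S_j$ is a curve, let $(J_j,\theta_j)$ be its polarized Jacobian, and let $\iota_j:S_j\to J_j$ be the Abel--Jacobi map given by a divisor of degree $1$. Such a divisor exists because $k$ is finite. Put $g_j=\dim J_j$. In both cases $\iota_j^*$ is bijective on $H^{a_j}$, and
\begin{equation}\label{eq:poincare}
\theta_j^{g_j-a_j}=c_j\,\iota_{j*}\bigl(\xi_j^{d_j-a_j}\bigr)\quad\text{with }c_j>0.
\end{equation}
For a curve we have $a_j\in\{0,1\}$, and \eqref{eq:poincare} is Poincar\'e's formula.

Let $J=\prod_jJ_j$ and $\iota=\prod_j\iota_j$. By Proposition~\ref{prop:tate}, there is a unique $y\in\CH^n(A\times J)$ lying in $H^{g-r}(A)\otimes\bigotimes_jH^{a_j}(J_j)$ such that $(1\times\iota)^*y=x_a$. It is killed by $L^{r+1}$. It is also killed by each $\theta_j^{g_j-a_j+1}$: this holds for degree reasons when $S_j$ is a curve, and by primitivity of $x_a$ otherwise. Put
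\[ \Theta=L+\sum_j\theta_j,\qquad \rho=r+\sum_j(g_j-a_j)=\dim(A\times J)-2n. \]
Expanding the powers of the ample class $\Theta$, we find that $\Theta^{\rho+1}y=0$, and that $\Theta^\rho y$ is a positive multiple of $L^r\prod_j\theta_j^{g_j-a_j}\,y$. Since $y\neq0$ in $\CH^n(A\times J)=\Znum^n(A\times J)$, Theorem~\ref{thm:input}(2) gives
\[ (-1)^ny^2L^r\prod_j\theta_j^{g_j-a_j}>0. \]
By \eqref{eq:poincare} and the projection formula, the term of index $a$ in \eqref{eq:orthogonal} has sign $(-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix a rational ample class $L$. A positive definite rational form stays positive definite over $\bR$, so Lemma~\ref{lem:rational} gives (a) and (b) for $L$.

An endomorphism $u\in\End(A)$ acts on $E^n_s$ by pullback. On cohomology this action is induced by $\bigwedge^{2n-s}H^1(u)$. It is therefore given by a polynomial in $u$, whose coefficients are rational because its values on the lattice $\End(A)$ are rational. The same is true of the action on divisor classes and of $\deg u$. So all three extend to $u\in\End(A)\otimes\bR$, and the identities
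\[ (uv)^*=v^*u^*,\qquad u^*(Lx)=u^*L\cdot u^*x,\qquad (u^*x,u^*y)=\deg(u)\,(x,y) \]
remain valid.

The function $\deg$ is homogeneous and nonnegative on $\End(A)$, hence nonnegative on $\End(A)\otimes\bR$. It is multiplicative, hence positive on the units. Thus, when $u$ is a unit, $u^*$ carries (a) and (b) for $L$ to (a) and (b) for $u^*L$.

Finally, $L$ identifies real divisor classes with the elements of $\End(A)\otimes\bR$ fixed by the Rosati involution $\dagger$. Ample classes correspond to the elements with positive eigenvalues, and $u^*L$ corresponds to $u^\dagger u$; see \cite[\S21]{mum70}. Taking a positive square root shows that every real ample class has the form $u^*L$ with $u$ a unit.
\end{proof}

\section{Application to effective cycles}\label{sec:effective}

In this section $A$ is an abelian variety of dimension $g$ over an algebraically closed field, and $L$ is ample. Let $\sigma,\delta:A\times A\to A$ be the sum and the difference, and let $p_1,p_2$ be the projections. Put
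\[ \lambda=p_1^*L+p_2^*L,\qquad P=\sigma^*L-\lambda. \]
For cycles $Z,Z'$ of dimension $n$, define
\[ \langle Z,Z'\rangle=\frac{(-1)^n}{(2n)!}\,P^{2n}\cdot(Z\times Z'). \]
The next lemma is a form of the classical relation between the Fourier transform and the Lefschetz decomposition \cite{kun93}. An arithmetic version of this pairing is studied in \cite{gu26}.

\begin{lemma}\label{lem:fourier}
We have $\langle Z,Z\rangle=\|Z\|^2$.
\end{lemma}

\begin{proof}
We work in $\ell$-adic cohomology and trivialize the Tate twists. Choose a basis $x_i,y_i$ of $H^1(A)$ with $L=\sum_ie_i$, where $e_i=x_iy_i$. Put $\chi=L^g/g!$, which is the degree of $e_1\cdots e_g$. The pairing $\langle\ ,\ \rangle$ and the polar form of \eqref{eq:norm} are both defined on $H^{2g-2n}(A)$ and invariant under $\mathrm{Sp}_{2g}$. The Lefschetz components of this space are absolutely irreducible, self-dual and pairwise nonisomorphic. It is therefore enough to compare the two forms on one nonisotropic vector in each component.

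With primes denoting the second factor, $P=\sum_iP_i$ where $P_i=x_iy_i'+x_i'y_i$, and $\exp(P_i)=1+P_i-e_ie_i'$. For subsets $I,I'\subset\{1,\dots,g\}$ of size $g-n$, it follows that the monomials $e_I=\prod_{i\in I}e_i$ satisfy $\langle e_I,e_{I'}\rangle=\chi^2$ if $I=I'$, and $\langle e_I,e_{I'}\rangle=0$ otherwise.

Take the primitive class $z=\prod_{b=1}^a(e_{2b-1}-e_{2b})$, and put $j=g-n-a$. Then $L^jz/j!$ is a signed sum of $2^a\binom{g-2a}{j}$ distinct monomials $e_I$. Hence
\[ \Bigl\langle\frac{L^jz}{j!},\frac{L^jz}{j!}\Bigr\rangle=\chi^2\,2^a\binom{g-2a}{j}. \]
On the other hand $(-1)^aL^{g-2a}z^2=\chi\,2^a(g-2a)!$, so \eqref{eq:norm} gives the same value.
\end{proof}

\begin{prop}\label{prop:upper}
Let $Z,Z'$ be irreducible subvarieties of dimension $n\geqslant1$. Then $\langle Z,Z'\rangle\leqslant\deg Z\cdot\deg Z'$. Equality holds if and only if $Z$ and $Z'$ are translates of the same abelian subvariety.
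\end{prop}

\begin{proof}
The classes $u=\sigma^*L$ and $v=\delta^*L$ are nef, and numerically $u+v=2\lambda$ and $u-v=2P$. Put $W=Z\times Z'$ and $a_j=u^jv^{2n-j}\cdot W\geqslant0$. We have $\lambda^{2n}\cdot W=(2n)!\deg Z\deg Z'$. Expanding $(u+v)^{2n}$ and $(u-v)^{2n}$ gives
\begin{equation}\label{eq:defect}
\deg Z\deg Z'-\langle Z,Z'\rangle=\frac{2}{4^n(2n)!}\sum_{j\not\equiv n\ (2)}\binom{2n}{j}a_j\geqslant0.
\end{equation}

Put $t=\dim\sigma(W)$ and $t'=\dim\delta(W)$, both of which are at least $n$. The class $u^t\cdot W$ is represented by a nonzero effective cycle supported on fibres of $\sigma$. The class $v$ is ample on these fibres, because $u+v$ is ample. So $a_t>0$, and in the same way $a_{2n-t'}>0$. For nef classes on an irreducible projective variety, the Khovanskii--Teissier inequalities \cite[\S1.6]{laz04} give
\[ a_j^{\,l-i}\geqslant a_i^{\,l-j}\,a_l^{\,j-i}\qquad(i\leqslant j\leqslant l). \]
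Hence $a_j>0$ whenever $2n-t'\leqslant j\leqslant t$.

If \eqref{eq:defect} is an equality, then $a_{n+1}=0$, and so $t=n$. This means that $Z+z'=Z+Z'$ for every $z'\in Z'$. Thus $Z'-Z'$ lies in the reduced identity component $B$ of the stabilizer of $Z$. It follows that $\dim B=n$, and that $Z$ and $Z'$ are translates of $B$. Conversely, for two such translates we have $t=t'=n$. Then $a_j=0$ for all $j\neq n$, and \eqref{eq:defect} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-effective}]
By primitivity, $\deg Z=z_0\binom gn L^g/g!$. The term $a=0$ of \eqref{eq:norm} is therefore $\binom gn^{-1}(\deg Z)^2$. By Theorem~\ref{thm:input}(2), the term of index $a>0$ is positive unless $z_a=0$. This proves the left inequality and its equality case.

Now write $Z=\sum_im_iZ_i$, with $Z_i$ irreducible and $m_i>0$. By Lemma~\ref{lem:fourier},
\[ (\deg Z)^2-\|Z\|^2=\sum_{i,j}m_im_j\bigl(\deg Z_i\deg Z_j-\langle Z_i,Z_j\rangle\bigr). \]
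Proposition~\ref{prop:upper} shows that every term is nonnegative. It also shows that they all vanish exactly when the $Z_i$ are translates of a single abelian subvariety.
\end{proof}

\end{document}
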